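\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{tr}}
\newcommand\op{{\operatorname{op}}}
\newcommand\HS{{\operatorname{HS}}}
\newcommand\St{{\operatorname{St}}}
\newcommand\Err{\operatorname{Err}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp rates of multiple recurrence in quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Tao proved that for random elements $g,x$ of a $D$-quasirandom group, the quadruple $(g,x,xg,gx)$ is approximately equidistributed, apart from the conjugacy of its last two entries. The best error term so far has been Tserunyan's $O(D^{-1/4})$. We show that the error has exact order $D^{-1/2}$ in the alternating groups, that it is $D^{-1/2+O(1/\sqrt r)}$ in the simple classical groups of rank $r$, and that no finite group has an error of smaller order than $D^{-1/2}$. For arbitrary quasirandom groups we extend the $D^{-1/4}$ bound to unbounded functions, in a form whose exponent and leading constant are both optimal.
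\end{abstract}

\maketitle

\section{Introduction}

The following notion is due to Gowers \cite{gowers}.

\begin{definition}[Quasirandomness]
For a non-trivial finite group $G$, let $D(G)$ be the least dimension of a non-trivial irreducible complex representation. We call $G$ \emph{$D$-quasirandom} if $D(G) \geq D$.
\end{definition}

\begin{example}
One has $D(A_n)=n-1$ for $n \geq 6$. For a simple classical group of large rank $r$ over $F_q$, the quantity $\log_q D(G)$ is comparable to $r$; see \cite{ls}.
\end{example}

Write $\E$ for the uniform average over $G$, put $\|f\|_p := (\E |f|^p)^{1/p}$, and let $\E(f|{\mathcal I}_G)(x) := \E_g f(gxg^{-1})$ be the average of $f$ over the conjugacy class of $x$. For $f_1,f_2,f_3: G \to \R$ define
$$ \Err(g) := \E_x f_1(x) f_2(xg) f_3(gx) - (\E f_1)\, \E\big( f_2\, \E(f_3|{\mathcal I}_G) \big),$$
and let $c(G)$ be the supremum of $\E_g |\Err(g)|$ over all $f_1,f_2,f_3: G \to [-1,1]$. The main theorem of Bergelson and Tao \cite{bt} says that $c(G) \to 0$ as $D = D(G) \to \infty$. Their proof uses ultrafilters and gives no rate. Austin \cite{austin} obtained $c(G) \leq 4D^{-1/8}$, and Tserunyan \cite{tserunyan} obtained $c(G) \ll D^{-1/4}$. (Here $X \ll Y$ and $X=O(Y)$ mean that $|X| \leq CY$ with $C$ absolute.) As far as we know, the exponent $1/4$ has not been improved, even for the alternating groups.

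For averages of only two functions, Gowers' argument gives the rate $D^{-1/2}$. Our main result is that the third function costs nothing in the exponent, for all finite simple groups other than those of Lie type and bounded rank.

\begin{theorem}[Square root mixing]\label{main} \
\begin{itemize}
\item[(i)] For $n \geq 5$ one has $c(A_n) \ll n^{-1/2}$.
\item[(ii)] If $G$ is a finite simple classical group of rank $r$, over any finite field, then $c(G) \ll D(G)^{-1/2+O(1/\sqrt r)}$.
\end{itemize}
\end{theorem}

There is a matching lower bound, which holds in every group.

\begin{theorem}[Universal lower bound]\label{lower}
If $G$ is a finite group with $D(G)$ sufficiently large, then $c(G) \geq \frac17 D(G)^{-1/2}$.
\end{theorem}

Thus $c(A_n)$ has exact order $n^{-1/2}$, and $c(G) = D(G)^{-1/2+o(1)}$ along any sequence of simple classical groups whose rank tends to infinity.

For general groups we strengthen Tserunyan's theorem in another direction. The left-hand side becomes an $L^2$ norm, and the sup norms on the right are replaced by $L^2$ and $L^4$ norms. In this form the estimate is best possible.

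\begin{theorem}[Mixing for unbounded functions]\label{general}
If $G$ is any $D$-quasirandom group and $f_1,f_2,f_3: G \to \R$, then
$$ \|\Err\|_2 \leq (D^{-1/2} + 3D^{-1})^{1/2}\, \|f_1\|_2 \|f_2\|_2 \|f_3\|_4.$$
For $G=A_n$ and $D=n-1$, there are non-zero functions for which the ratio of the two sides tends to $1$ as $n \to \infty$.
\end{theorem}

This improves the density needed to find the pattern $(g,x,xg,gx)$ in any quasirandom group.

\begin{corollary}[Patterns in sparse sets]
Let $G$ be $D$-quasirandom, and let $A,B,C \subset G$ have densities $\alpha,\beta,\gamma$. If $\alpha^2\beta^2\gamma^5 > 16/D$, then there are $g \in A$ and $x \in B$ with $xg,gx \in C$.
\end{corollary}

\begin{proof}
Cauchy--Schwarz gives $\E(1_C \E(1_C|{\mathcal I}_G)) \geq \gamma^2$. Apply Theorem \ref{general} to $1_B,1_C,1_C$ and test against $1_A$. The proportion of suitable pairs $(g,x)$ is then at least $\alpha\beta\gamma^2 - 2D^{-1/4}\alpha^{1/2}\beta^{1/2}\gamma^{3/4} > 0$.
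\end{proof}

For sets of equal density the threshold is $O(D^{-1/9})$, where the bound of \cite{tserunyan} gives $O(D^{-1/16})$.

\begin{remark}[What is not proved]
Theorems \ref{main} and \ref{lower} suggest that $c(G) \ll D(G)^{-1/2}$ for every finite group. We have not been able to prove or disprove this. For bounded functions on a general group, or on a group of small rank such as $SL_2(F_p)$, our exponent is still $1/4$. By Theorem \ref{general}, a better exponent cannot be obtained from the norms appearing in that theorem alone.
\end{remark}

Our proofs begin with a Cauchy--Schwarz step of the kind used in \cite{austin,tserunyan}. After this step, representations of dimension about $D^2$ or more contribute an acceptable error. The remaining ones are the whole difficulty. For the classical groups we treat them by a trace method, in which positivity lets us cut a long cycle into a path (Sections \ref{crit-sec} and \ref{class-sec}). For the alternating groups we avoid all losses by exploiting invariance under two-point stabilisers (Section \ref{alt-sec}). Reduction to the standard representation is also the starting point of Eberhard's work \cite{eberhard} on the equation $xy=z$ in $A_n$, where it is credited to Ellis and Green. Our view of the small representations of classical groups follows \cite{gh,glt}.

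\section{Fourier analysis and a Cauchy--Schwarz step}

Throughout, $G$ is $D$-quasirandom. We write $L_y f(z) := f(y^{-1}z)$ and $R_y f(z) := f(zy)$. For an irreducible unitary representation $\rho$ of dimension $d_\rho$ we put $\hat f(\rho) := \E_z f(z)\rho(z)$, so that $\langle f,f'\rangle = \sum_\rho d_\rho \tr(\hat f(\rho) \hat f'(\rho)^*)$. A kernel $\Gamma$ on $G \times G$ is identified with the operator $\Gamma\theta(p) = \E_{p'} \Gamma(p,p')\theta(p')$. Its Hilbert--Schmidt norm is the $L^2$ norm of the kernel.

We will often use the following standard form of Gowers' inequality.

\begin{lemma}[Decay of matrix coefficients]\label{schur}
Let $\pi$ be a unitary representation of a finite group, all of whose irreducible constituents have dimension at least $d$. Then $\E_g |\langle \pi(g)\xi,\eta\rangle|^2 \leq \|\xi\|^2\|\eta\|^2/d$.
\end{lemma}

\begin{proof}
Let $\xi_\rho,\eta_\rho$ be the isotypic components. Then $\langle \pi(g)\xi,\eta\rangle = \sum_\rho \tr(\rho(g)Z_\rho)$ with $\|Z_\rho\|_\HS \leq \|\xi_\rho\|\|\eta_\rho\|$. By Schur orthogonality the mean square is $\sum_\rho \|Z_\rho\|_\HS^2/d_\rho$.
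\end{proof}

Consider the form
$$ \Lambda := \E_{g,x} f_0(g) f_1(x) f_2(xg) f_3(gx).$$
If $f_1$ has mean zero then $\Lambda = \E_g f_0(g)\Err(g)$. If $f_1=1$, then $\Err(g)$ is the deviation of $\E_z f_2(z)f_3(gzg^{-1})$ from its mean. Lemma \ref{schur}, applied to the conjugation action, therefore gives
\begin{equation}\label{const}
\|\Err\|_2 \leq D^{-1/2}\|f_2\|_2\|f_3\|_2 \qquad \text{when } f_1=1.
\end{equation}
In the same way $\E_g f_2(xg)f_3(gx) = \E_z f_2(z)f_3(x^{-1}zx)$, so $|\E_g \Err(g)| \leq D^{-1/2}$ when the $f_i$ are bounded by $1$. Taking $f_0$ to be the sign of $\Err$ and subtracting the means of $f_0$ and $f_1$, we get
\begin{equation}\label{reduce}
c(G) \ll D^{-1/2} + \sup |\Lambda|,
\end{equation}
where the supremum is over $f_0,\dots,f_3: G \to [-1,1]$ with $\E f_0 = \E f_1 = 0$.

Now set
$$ u := f_0, \qquad v(z) := f_1(z^{-1}), \qquad \theta_y(p) := f_3(pyp^{-1}).$$
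For independent uniform $y,p,z \in G$, the pair $(g,x) = (pyz, (pz)^{-1})$ is uniform, with $gx = pyp^{-1}$ and $xg = z^{-1}yz$. Hence
$$ \Lambda = \E_{y,z} f_2(z^{-1}yz)\, \E_p \theta_y(p) u(pyz) v(pz).$$
Cauchy--Schwarz in $(y,z)$ gives
\begin{equation}\label{cs}
\Lambda^2 \leq \|f_2\|_2^2\, \E_y \langle \Gamma_y \theta_y, \theta_y \rangle,
\end{equation}
where $\Gamma_y$ is the positive semidefinite kernel
$$ \Gamma_y(p,p') := \E_z U_{pp'}(yz) V_{pp'}(z), \quad U_{pp'}(z) := u(pz)u(p'z), \quad V_{pp'}(z) := v(pz)v(p'z).$$

Fix a threshold $D'$. Call a non-trivial irreducible representation \emph{small} if its dimension is less than $D'$, and \emph{large} otherwise. Let $P_0,P_s,P_l$ be the projections of $L^2(G)$ onto the trivial, small and large isotypic components. They commute with translations and preserve real functions. Applying them to $U_{pp'}$ and $V_{pp'}$ gives a decomposition
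$$\Gamma_y = \Gamma^0 + \Gamma^s_y + \Gamma^l_y$$
into real symmetric kernels. Here $\Gamma^0(p,p') = \kappa_u(p'p^{-1})\kappa_v(p'p^{-1})$, with $\kappa_u(h) := \E_z u(z)u(hz)$ and similarly for $v$.

Suppose that $u,v$ have mean zero and are bounded by $1$. Lemma \ref{schur} gives
\begin{equation}\label{pieces}
\|\Gamma^0\|_\op \leq \E|\kappa_u\kappa_v| \leq \frac1D, \qquad \E_y \|\Gamma_y^s\|_\HS^2 \leq \frac1D, \qquad \E_y \|\Gamma^l_y\|_\HS^2 \leq \frac1{D'}.
\end{equation}
If in addition $\|f_2\|_2 \leq 1$, and $\|\theta_y\|_2 \leq 1$ for every $y$, then \eqref{cs} yields
\begin{equation}\label{small}
\Lambda^2 \leq \frac1D + \frac{1}{\sqrt{D'}} + \E_y \langle \Gamma^s_y \theta_y,\theta_y\rangle.
\end{equation}

\section{Proof of Theorem \ref{general}}

Suppose first that $\E f_1=0$, and normalise $\|f_0\|_2=\|f_1\|_2=\|f_2\|_2=\|f_3\|_4=1$. In \eqref{cs}, put $h = p'p^{-1}$ and replace $pz$ and $pyp^{-1}$ by $z$ and $y$. This gives
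$$ \Lambda^2 \leq \E_{h,y} f_3(y)f_3(hyh^{-1})\, \E_z U_{1h}(yz)V_{1h}(z).$$
By Lemma \ref{schur}, the inner average differs from $\kappa_u(h)\kappa_v(h)$ by a function of $y$ with $L^2$ norm at most $D^{-1/2}\|U_{1h}\|_2\|V_{1h}\|_2$. The function $y \mapsto f_3(y)f_3(hyh^{-1})$ has $L^2$ norm at most $1$, and $\E_h\|U_{1h}\|_2^2 = \E_h\|V_{1h}\|_2^2 = 1$. Therefore
$$ \Lambda^2 \leq D^{-1/2} + \E_h \kappa_u(h)\kappa_v(h)\kappa_3(h), \qquad \kappa_3(h) := \E_y f_3(y)f_3(hyh^{-1}).$$
Each of $\kappa_u,\kappa_3$ is bounded by $1$ and, by Lemma \ref{schur}, lies within $D^{-1/2}$ of its mean in $L^2$. So $\kappa_u\kappa_3$ lies within $2D^{-1/2}$ of a constant. The function $\kappa_v$ has mean zero and $L^2$ norm at most $D^{-1/2}$. Thus $\Lambda^2 \leq D^{-1/2}+2D^{-1}$.

For general $f_1$, duality and \eqref{const} now give
$$ \|\Err\|_2 \leq \Big( (D^{-1/2}+2D^{-1})^{1/2}\|f_1 - \E f_1\|_2 + D^{-1/2}|\E f_1| \Big) \|f_2\|_2\|f_3\|_4,$$
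and the stated inequality follows from Cauchy--Schwarz.

For sharpness, let $K$ be a point stabiliser in $A_n$ and take $f_1=f_2=f_3=1_K$. Then $\E(1_K|{\mathcal I}_G)(x)$ is the proportion of points fixed by $x$, and $\Err = n^{-1}1_K - 2n^{-3}$. So $\|\Err\|_2 = (1+o(1))n^{-3/2}$, while $\|f_1\|_2\|f_2\|_2\|f_3\|_4 = n^{-5/4}$. $\Box$

\section{A spectral criterion}\label{crit-sec}

The next result holds in any finite group. It reduces the estimation of $c(G)$ to a linear problem about the small representations.

\begin{proposition}[Spectral criterion]\label{crit}
Let $\omega$ be a unitary representation of $G$, of dimension $d$ and with character $\chi$, which contains every small representation. Suppose that
\begin{equation}\label{beta}
\big\| \E_z w(z)\, \omega(z) \otimes \omega(z)^{-1} \big\|_\op \leq \beta
\end{equation}
for all $w: G \to [-1,1]$ of mean zero. Then for every integer $k \geq 1$,
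$$ c(G)^2 \ll \frac1D + \frac1{\sqrt{D'}} + \Big(d\beta^2 + \frac{d}{D'}\Big)^{1-\frac1{2k}} \|\chi\|_{2k}.$$
\end{proposition}

\begin{proof}
Put $s := d\beta^2 + d/D'$. By \eqref{reduce}, \eqref{small} and H\"older's inequality, it is enough to show that
\begin{equation}\label{trace}
\E_y \tr \big((\Gamma^s_y)^{2k}\big) \leq s^{2k-1}\, \E|\chi|^{2k}
\end{equation}
whenever $u,v$ have mean zero and are bounded by $1$.

With indices read cyclically, the left-hand side is
$$ \E_{p_1,\dots,p_{2k}} \Big\langle P \bigotimes_{i=1}^{2k} P_s U_{p_ip_{i+1}},\ \bigotimes_{i=1}^{2k} P_s V_{p_ip_{i+1}} \Big\rangle,$$
where $P := \E_y L_y^{\otimes 2k}$ is an orthogonal projection. By Cauchy--Schwarz we may therefore assume that $u=v$.

Choose one copy in $\omega$ of each small $\rho$. Let $\sigma_{pp'}$ be the operator on $\omega$ which equals $d_\rho \hat U_{pp'}(\rho)\hat U_{pp'}(\rho)^*$ on this copy and vanishes on the complement of all the chosen copies. It is positive semidefinite with trace at most $1$, and
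$$\langle L_y P_sU_{pp'}, P_sU_{pp'}\rangle = \tr(\omega(y)\sigma_{pp'}).$$
So the left-hand side of \eqref{trace} equals
\begin{equation}\label{cycle}
\E_{p_1,\dots,p_{2k}} \tr\big( \Pi\, (\sigma_{p_1p_2} \otimes \dots \otimes \sigma_{p_{2k}p_1}) \big), \qquad \Pi := \E_y \omega(y)^{\otimes 2k}.
\end{equation}
As $\Pi$ is positive semidefinite, the trace increases when any tensor factor is replaced by a larger operator. We claim that
\begin{equation}\label{marginal}
\E_p \sigma_{pp'} \leq sI \qquad \text{for every } p'.
\end{equation}
Granting this, replace the last factor in \eqref{cycle} by $I$. Now $p_1$ occurs in one factor only, and averaging over $p_1$ lets us replace that factor by $sI$. We continue with $p_2,\dots,p_{2k-1}$ and arrive at the bound $s^{2k-1}\tr \Pi \leq s^{2k-1}\E|\chi|^{2k}$, which is \eqref{trace}.

To prove \eqref{marginal}, let $\xi$ be a unit vector in a small representation $\rho$. Put $w(z) := u(p'z)$ and $\Phi(z) := w(z)\rho(z)^{-1}\xi$. Then
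$$ \E_p \langle \sigma_{pp'}\xi,\xi\rangle = d_\rho\, \E_p \| \E_z u(pz)\Phi(z) \|^2.$$
Write $u = P_su + P_lu$. The two resulting functions of $p$ are orthogonal. By Lemma \ref{schur}, applied to each coordinate of $\Phi$, the term $P_lu$ contributes at most $d_\rho/D'$. For the other term, choose an orthonormal basis $(e_{\pi,j})_j$ of each small $\pi$ and expand
$$ P_su(z) = \sum_{\pi \text{ small}} \sum_j d_\pi^{1/2} \langle \pi(z)\eta_{\pi,j}, e_{\pi,j}\rangle, \qquad \sum_{\pi,j}\|\eta_{\pi,j}\|^2 \leq 1.$$
The matrix entries of the $d_\pi^{1/2}\pi(p)$ are orthonormal functions of $p$. Hence
$$ \E_p \|\E_z (P_su)(pz)\Phi(z)\|^2 = \sum_{\pi,j} \big\| \E_z w(z)\, \pi(z)\eta_{\pi,j} \otimes \rho(z)^{-1}\xi \big\|^2 \leq \beta^2$$
by \eqref{beta}. Since $d_\rho \leq d$ and $\sigma_{pp'}$ is block diagonal, \eqref{marginal} follows.
\end{proof}

\section{Classical groups}\label{class-sec}

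We now prove Theorem \ref{main}(ii). As $c(G) \leq 2$, we may take the rank $r$ to be large. Pulling back functions shows that $c(G/Z(G)) \leq c(G)$, so we may work with the following groups $G$. Each comes with a module $V$ and a unitary representation $\tau$.
\begin{itemize}
\item[(a)] $G = SL(V)$ with $V = F_q^n$, and $\tau$ is the permutation representation $\C^V$.
\item[(b)] $V$ is an $F_q$-space with a quadratic form $Q$ whose polar form $B$ is non-degenerate, and $\tau = \C^V$. Either $G = \Omega(V)$, or $q$ is even, $\dim V = 2n+2$, and $G \cong Sp_{2n}(q)$ is the stabiliser in $\Omega(V)$ of a non-singular vector $e$.
\item[(c)] $G = SU_n(q)$ and $\tau$ is the Weil representation, of dimension $q^n$; or $G = Sp_{2n}(q)$ with $q$ odd, and $\tau$ is the sum of the two Weil representations of dimension $q^n$. Here $V$ is the natural module. See \cite{gerardin} for these representations.
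\end{itemize}
Let $W$ be the space of $G$-fixed vectors of $V$. It is $\langle e \rangle$ in the symplectic case of (b), and $0$ otherwise. Put $N := \dim \tau$, so that $\log_q N$ is comparable to $r$. Let $\omega$ be the orthogonal complement in $\tau$ of the invariant vectors, and let $\chi$ be its character. In this section $X \lesssim Y$ means $X \leq q^{O(1)}Y$.

The input from representation theory is the following collection of known results.

\begin{proposition}[Small representations]\label{gap}
We have $N \lesssim D(G) \leq D(G/Z(G)) \leq N$. There is a threshold $D' \gtrsim N^2$ such that every non-trivial irreducible representation of dimension less than $D'$ occurs in $\omega$.
\end{proposition}

\begin{proof}
The minimal degrees are given in \cite{ls,tz}. For the second assertion we go through the families.

For $SL_n(q)$ and $SU_n(q)$, an irreducible character not occurring in $1+\tau$ has level at least two, and so has degree at least $q^{2n-4}/2(q+1)$ by \cite[\S1]{glt}.

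For $Sp_{2n}(q)$ with $q$ odd, a non-trivial irreducible character which is not a Weil character has degree at least $(q^n-1)(q^n-q)/2(q+1)$ by \cite[\S5]{tz}.

For $Sp_{2n}(q)$ with $q$ even, let $j(g)$ be the dimension of the fixed space of $g$ on $e^\perp/\langle e\rangle$. By \cite[\S6]{gt}, every non-trivial irreducible character of degree less than $q^{4n-O(1)}$ is a constituent of one of the characters $q^{j(g)}$ and $(-q)^{j(g)}$. The fixed space of $g$ has dimension $j(g)+1$ on $e^\perp$, and has even dimension on $V$ because $g \in \Omega(V)$. So the character of $\tau$ is $\frac{q^2+q}{2}q^{j(g)} + \frac{q^2-q}{2}(-q)^{j(g)}$, which contains both.

For $\Omega(V)$, the classification in \cite{nguyen} shows that the number of non-trivial irreducible characters of degree less than $q^{2\dim V-10}$ is at most $q+4$ for odd $q$, and at most $q+1$ for even $q$. These are the class numbers of $SL_2(q)$. The commutant of $G$ on $\omega$ is the group algebra of $SL_2(q)$, acting through its Weil representation on $\C^V$ (this is the dual pair used in \cite[\S5]{lost}). Hence $\omega$ has exactly this many distinct constituents, and they exhaust the list.
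\end{proof}

We also use Witt's theorem in the following form. For $j = O(\sqrt r)$, the $G$-orbit of a $j$-tuple in $V$ is determined by the linear relations among its entries (and $e$, if present), together with the values of the defining forms on these vectors. Witt's theorem gives this for the full isometry group, and for such short tuples the pointwise stabiliser is large enough that the orbits do not split on passing to $G$. In particular there are at most $q^{O(j^2)}$ orbits on $V^j$. The character of $\tau$ at $g$ is bounded by twice the number of vectors fixed by $g$, so the orbit counting lemma gives
\begin{equation}\label{moments}
\|\chi\|_{2k} \leq q^{O(k)} \qquad \text{for } 1 \leq k = O(\sqrt r).
\end{equation}
The case $k=2$ shows that each irreducible representation has multiplicity $\lesssim 1$ in $\tau \otimes \bar\tau$.

\begin{proposition}[Operator norm bound]\label{betaprop}
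The estimate \eqref{beta} holds with $\beta \lesssim 1/N$.
\end{proposition}

Given this, Proposition \ref{crit} and \eqref{moments} yield $c(G)^2 \ll q^{O(k)}N^{-1+1/2k}$. The choice $k = \lceil \sqrt r\, \rceil$ proves Theorem \ref{main}(ii).

\begin{proof}[Proof of Proposition \ref{betaprop}]
Let ${\mathcal M}$ be the space of operators on $\tau$, with the Hilbert--Schmidt inner product and the conjugation action $\operatorname{Ad}$ of $G$. Let ${\mathcal M}_s$ be the sum of its small isotypic components. For a linear map $S: {\mathcal M} \to {\mathcal M}$ put
$$ S^\sharp := \sum_i S(E_i) \otimes E_i^*,$$
where $(E_i)$ is any orthonormal basis of ${\mathcal M}$. This operator on $\tau \otimes \tau$ does not depend on the basis, and $\|S^\sharp\|_\op \leq \|S^\sharp\|_\HS = \|S\|_\HS$.

Let $T := \E_z w(z)\operatorname{Ad}(z)$. Using the basis of matrix units, we see that $T^\sharp$ is $\E_z w(z)\tau(z)\otimes\tau(z)^{-1}$ composed with the flip of the two factors. We must therefore bound the norm of the compression of $T^\sharp$ to $\omega \otimes \omega$.

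Suppose that $R: {\mathcal M} \to {\mathcal M}$ commutes with $G$. On the $\rho$-isotypic component, $TR$ is the tensor product of $\hat w(\rho)$ with an operator on the multiplicity space. These spaces have dimension $\lesssim 1$. Also $\sum_\rho d_\rho\|\hat w(\rho)\|_\HS^2 \leq 1$, and $\hat w$ vanishes at the trivial representation. Hence
\begin{equation}\label{remainder}
\|TR\|_\HS^2 \lesssim \frac{\|R\|_\op^2}{N^2} + \frac{\|R|_{{\mathcal M}_s}\|_\op^2}{N}.
\end{equation}

\emph{Case (c).} We show that ${\mathcal M}_s=0$, so that \eqref{remainder} with $R=I$ finishes the proof. As $\tau$ is self-dual, it suffices to show that $\tau^{\otimes 3}$ has no invariant vector. This representation is a sum of representations $\C^V \otimes \tau'$, with $\tau'$ a Weil representation. In the unitary case this holds because $\tau \otimes \tau \cong \C^V$. In the symplectic case, a product of three Weil representations depends only on the isometry class of the associated ternary quadratic form. Such a form is isotropic, and the hyperbolic plane corresponds to $\C^V$.

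An invariant vector of $\C^V \otimes \tau'$ would give a non-zero vector of $\tau'$ fixed by the stabiliser of some $x \in V$. But $x$ lies in a non-degenerate plane, so its stabiliser contains $SU_{n-2}(q)$ or $Sp_{2n-2}(q)$. On this subgroup $\tau'$ is a multiple of a Weil representation, which has no invariant vector.

\emph{Cases (a) and (b).} Identify ${\mathcal M}$ with the functions $X(x,x')$ on $V \times V$, with counting measure. Fix a non-trivial additive character $\psi$ of $F_q$. An \emph{invariant quadratic} in several vector variables is an $F_q$-linear combination of the values of $Q$ and $B$ on these variables and on vectors of $W$. In case (a) the only invariant quadratic is $0$.

Let $\ell(x,x')$ range over the $q+1$ linear forms $x$ and $x'-\lambda x$ with $\lambda \in F_q$. For an invariant quadratic $\gamma(x,x')$ and for $a \in W$, define the $G$-invariant subspaces
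\begin{align*}
{\mathcal A}_{\ell,\gamma} &:= \{ \phi(\ell(x,x'))\psi(\gamma(x,x')) : \phi \in \C^V \},\\
{\mathcal B}_{\ell,a} &:= \{ X : X \text{ is supported on the set } \ell(x,x')=a \}.
\end{align*}
Let ${\mathcal E}_1,\dots,{\mathcal E}_J$ be the distinct subspaces of these two kinds, so $J \lesssim 1$. Let ${\mathcal E}_j^0$ be the orthogonal complement in ${\mathcal E}_j$ of its invariant elements, and let $\Pi_j$ be the orthogonal projection onto ${\mathcal E}_j^0$. For an element of ${\mathcal A}^0_{\ell,\gamma}$, the function $\phi$ is orthogonal to all invariant functions on $V$; in particular it vanishes on $W$. An element of ${\mathcal B}^0_{\ell,a}$ vanishes on $W \times W$.

\emph{Step 1: ${\mathcal M}_s$ is contained in $\sum_j {\mathcal E}_j^0$.} By Proposition \ref{gap}, each small subrepresentation of ${\mathcal M}$ is the image of a subrepresentation of $\omega$ under an equivariant map
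$$\phi \mapsto \sum_{x'' \in V} K(x,x',x'')\phi(x''),$$
where $K$ is an invariant function on $V^3$. By Witt's theorem, $K$ is a linear combination of functions $1_L\psi(\gamma)$. Here $\gamma$ is an invariant quadratic in three variables, and $L$ is defined by a system of relations $\alpha x+\alpha' x'+\alpha'' x''=a$ with $a \in W$. We may discard inconsistent systems.

It suffices to check that each such function maps $\C^V$ into a single ${\mathcal E}_j$. If the system implies a non-trivial relation not involving $x''$, the image lies in some ${\mathcal B}_{\ell,a}$. Otherwise the system is equivalent either to one relation $x''=\alpha x+\alpha' x'+a$, or to no relation at all. In the first case, substituting for $x''$ shows that the image lies in some ${\mathcal A}_{\ell,\gamma'}$. In the second case the same is true, because
$$\gamma = \gamma'(x,x') + B(x'',\alpha x+\alpha' x') + \gamma''(x'')$$
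for some $\alpha,\alpha',\gamma',\gamma''$.

\emph{Step 2: $\|\Pi_i\Pi_j\|_\op \leq N^{-1/2}$ for $i \neq j$.} The supports of two distinct spaces ${\mathcal B}_{\ell,a}$ meet only in $W \times W$, so the corresponding ${\mathcal B}^0$ are orthogonal. An element $X$ of ${\mathcal A}^0_{\ell,\gamma}$ vanishes on the set $\ell=a$, and for $\ell' \neq \ell$ its restriction to the set $\ell'=a$ has norm $N^{-1/2}\|X\|$. This handles the mixed pairs.

It remains to compare $X=\phi(\ell)\psi(\gamma)$ and $X'=\phi'(\ell')\psi(\gamma')$ from distinct spaces ${\mathcal A}^0$. Note that $\|X\|\|X'\| = N\|\phi\|\|\phi'\|$. If $\ell \neq \ell'$, use the coordinates $s=\ell$, $t=\ell'$ to write
$$ \langle X,X'\rangle = \sum_{s,t} \phi(s)\overline{\phi'(t)}\, \psi\big(\gamma_1(s)+cB(s,t)+\gamma_2(t)\big).$$
If $c \neq 0$, this has modulus at most $N^{1/2}\|\phi\|\|\phi'\|$ by Plancherel's theorem. If $c=0$ (as always in case (a)), it vanishes, because $\psi(\gamma_1)$ is invariant.

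If $\ell=\ell'$, we are in case (b). Take $s=\ell$ and any complementary linear form $t$, and write
$$\gamma-\gamma' = \gamma_1(s)+bQ(t)+B(t,cs+a)$$
with $a \in W$. Since the two spaces are distinct, $(b,c,a) \neq 0$. If $b \neq 0$, then for each $s$ the sum over $t$ is a Gauss sum of modulus $N^{1/2}$, which gives the same bound. If $b=0$, the sum over $t$ vanishes unless $cs+a=0$. This forces $s \in W$, where $\phi(s)=0$.

\emph{Step 3: the remainder.} Let $\iota: \bigoplus_j {\mathcal E}_j^0 \to {\mathcal M}$ be the summation map. Then $\iota\iota^* = \sum_j \Pi_j$, and $\|\iota^*\iota-I\|_\op \leq JN^{-1/2}$ by Step 2. So $R := I-\sum_j\Pi_j$ has norm at most $JN^{-1/2}$ on the range of $\iota$, which contains ${\mathcal M}_s$ by Step 1. Also $\|R\|_\op \leq 1+J$. Thus \eqref{remainder} gives $\|(TR)^\sharp\|_\op \lesssim 1/N$.

\emph{Step 4: the main terms.} It remains to bound the compression of each $(T\Pi_j)^\sharp$. Since $T$ annihilates invariant elements, we may replace $\Pi_j$ by the projection onto ${\mathcal E}_j$. We claim that ${\mathcal E}_j$ has an orthonormal basis of rank one matrices $E_m = \xi_m\eta_m^*$, permuted by $G$, such that one of the following holds:
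\begin{itemize}
\item both $(\xi_m)$ and $(\eta_m)$ are orthonormal systems;
\item one of the two systems consists of invariant vectors.
\end{itemize}
For ${\mathcal B}_{\ell,a}$, take the matrix units. The second alternative holds when $\ell$ is $x$ or $x'$, and the first holds otherwise. For ${\mathcal A}_{\ell,\gamma}$ with $\ell=x'-\lambda x$ and $\lambda \neq 0$, we may add a multiple of $Q(\ell)$ to $\gamma$ so that $\gamma = \gamma_1(x)+\gamma_2(x')$. Then take
$$ E_m = N^{-1}\psi\big(\gamma_1(x)-\lambda m(x)\big)\, \psi\big(\gamma_2(x')+m(x')\big), \qquad m \in V^*,$$
for which the first alternative holds. For ${\mathcal A}_{\ell,\gamma}$ with $\ell=x$, take $E_m = N^{-1/2}1_{x=m}\psi(\gamma(m,x'))$ for $m \in V$. The first alternative holds if $B(x,x')$ occurs in $\gamma$, and the second holds otherwise. The case $\ell=x'$ is symmetric.

In such a basis,
$$ (T\Pi_j)^\sharp = \sum_{m,m'} w_{mm'}\, (\xi_{m'}\otimes\eta_m)(\eta_{m'}\otimes\xi_m)^*, \qquad w_{mm'} := \E_z w(z)1_{zm=m'}.$$
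Under the second alternative, the compression to $\omega\otimes\omega$ is zero. Under the first, the operator norm is $\max|w_{mm'}|$. If $m$ is fixed by $G$ then $w_{mm'}=0$, because $w$ has mean zero. Otherwise $|w_{mm'}|$ is at most the reciprocal of the size of the orbit of $m$. A non-trivial orbit has more than $D(G)$ elements, so $|w_{mm'}| \lesssim 1/N$. Summing over $j$ and adding the remainder completes the proof.
\end{proof}

\section{Alternating groups}\label{alt-sec}

We turn to Theorem \ref{main}(i). Let $G=A_n$ with $n$ large, and let $\St$ be the standard representation, of dimension $n-1$. Every other non-trivial irreducible representation has dimension at least $D' := n(n-3)/2$; see \cite{rasala} (the representations of $S_n$ that split on $A_n$ have exponentially large dimension). So $\St$ is the only small representation.

Say that a vector in a unitary representation of $G$ is \emph{pure} if it is invariant, or lies in the $\St$-isotypic component, or is orthogonal to both of these components. Split $f_3$ into three pure parts with respect to the conjugation action. This splits each $\theta_y$ orthogonally into three parts which are pure for left translation, and hence for right translation. We may therefore replace the hypothesis $|f_3| \leq 1$ by the assumption that each $\theta_y$ is pure and has norm at most $1$. By \eqref{reduce} and \eqref{small}, our task is to show that
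\begin{equation}\label{goal}
\E_y\langle \Gamma^s_y\theta_y,\theta_y\rangle \ll 1/n.
\end{equation}

Each entry of $\Gamma^s_y$ is a matrix coefficient of $\St$ as a function of $y$. So we can write
$$ \Gamma^s_y = \sum_{i=1}^n X_{i,y(i)}, \qquad \text{where } \sum_i X_{ij} = \sum_j X_{ij} = 0.$$
Since $G$ is $2$-transitive, these relations and \eqref{pieces} give
\begin{equation}\label{xij}
\E\big(\Gamma^s_y \,\big|\, y(i)=j\big) = \frac{n}{n-1}X_{ij}, \qquad \sum_{i,j}\|X_{ij}\|_\HS^2 = (n-1)\E_y\|\Gamma^s_y\|_\HS^2 \leq 1.
\end{equation}
The left-hand side of \eqref{goal} is
$$ \sum_{i,j}\tr(X_{ij}\Sigma_{ij}), \qquad \Sigma_{ij} := \E_y 1_{y(i)=j}\, \theta_y\theta_y^*.$$
We will show that the diagonal $X_{ii}$ are small, and that the off-diagonal $\Sigma_{ij}$ are nearly equal to one another.

\begin{lemma}[Diagonal terms]\label{diag}
For each $i$ one has $\|X_{ii}\|_\op \ll 1/n$.
\end{lemma}

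\begin{proof}
Let $K \cong A_{n-1}$ be the stabiliser of $i$. No large representation has a $K$-fixed vector, so $\frac{n}{n-1}X_{ii} = \E_{y\in K}\Gamma_y - \Gamma^0$. By \eqref{pieces}, it suffices to bound the positive semidefinite operator $\E_{y \in K}\Gamma_y$.

Let $\theta$ be a real unit vector, and put $\phi_z(p) := \theta(p)v(pz)$, so that $\|\phi_z\|_2 \leq 1$. Let $P_K := \E_{y\in K}R_y$. Lemma \ref{schur}, applied to $K$, gives
$$ \E_{y\in K}\langle\Gamma_y\theta,\theta\rangle = \E_z\E_{y\in K}|\langle R_yR_zu,\phi_z\rangle|^2 \leq \E_z\|P_KR_zu\|_2^2 + \frac1{n-2}.$$
The operator $\E_z R_z^{-1}P_KR_z$ acts as $1/(n-1)$ on the $\St$-isotypic component and as $0$ on the large components. Since $u$ has mean zero, the first term on the right is at most $1/(n-1)$.
\end{proof}

For a subgroup $H$ write ${\mathcal T}_H(Y) := \E_{h\in H}R_hYR_h^{-1}$. Let $H_{ij} \cong A_{n-2}$ be the subgroup fixing both $i$ and $j$.

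\begin{lemma}[Averaging over two-point stabilisers]\label{twirl}
If $\theta \in L^2(G)$ is pure with $\|\theta\|_2\leq 1$, then for every $y \in G$,
$$ \sum_{i:\, y(i)\neq i} \big\|{\mathcal T}_{H_{i,y(i)}}(\theta\theta^*) - {\mathcal T}_G(\theta\theta^*)\big\|_\HS \ll 1.$$
\end{lemma}

\begin{proof}
If $\theta$ is invariant, every term is zero. In the other two cases we abbreviate $j=y(i)$ and $H=H_{ij}$.

Suppose that $\theta$ lies in the isotypic component $\St\otimes M \subset \C^n\otimes M$. Write $\theta=\sum_a e_a\otimes\Phi_a$, where $\sum_a\Phi_a=0$ and $\sum_a\|\Phi_a\|^2\leq1$. On restriction to $H$, the representation $\St$ is the sum of the standard representation $\St'$ of $H$ and two trivial representations. The $H$-invariant part $\theta'$ of $\theta$ satisfies
$$\|\theta'\|^2 = \|\Phi_i\|^2+\|\Phi_j\|^2+\frac{\|\Phi_i+\Phi_j\|^2}{n-2} \leq 2(\|\Phi_i\|^2+\|\Phi_j\|^2).$$
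Let $S$ and $S'$ be the partial traces of $\theta\theta^*$ and $\theta'\theta'^*$ over the first factor. By Schur's lemma,
$$ {\mathcal T}_G(\theta\theta^*) = \frac{I_\St}{n-1}\otimes S, \qquad {\mathcal T}_H(\theta\theta^*) = \theta'\theta'^* + \frac{I_{\St'}}{n-3}\otimes(S-S').$$
The operators $I_\St/(n-1)$ and $I_{\St'}/(n-3)$ differ by $O(1/n)$ in Hilbert--Schmidt norm. So the $i$th term of the sum is at most $2\|\theta'\|^2+O(1/n)$, and these bounds add up to $O(1)$.

Finally, suppose that $\theta$ has only large components. For any subgroup $H'$ we have $\|{\mathcal T}_{H'}(\theta\theta^*)\|_\HS^2 = \E_{h\in H'}|\langle R_h\theta,\theta\rangle|^2$. Lemma \ref{schur} therefore gives
$$ \|{\mathcal T}_G(\theta\theta^*)\|_\HS \ll 1/n, \qquad \|{\mathcal T}_H(\theta\theta^*)\|_\HS \leq \|P^{(i)}\theta\|^2+O(1/n),$$
where $P^{(i)}$ projects onto the trivial and standard isotypic components of $H$. It is enough to show that $\sum_iP^{(i)} \leq 24I$ in each large irreducible representation $\pi$.

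If some $P^{(i)}$ is non-zero on $\pi$, then by Frobenius reciprocity $\pi$ occurs in the permutation representation on ordered triples. Thus $\pi$ is the restriction of a Specht module $S^\lambda$ with $\lambda_1=n-m$ and $m\in\{2,3\}$. Let $\Delta$ be the sum of $I-(ab)$ over all transpositions $(ab)$ of $S_n$. It acts on $S^\lambda$ as $\binom n2$ minus the sum of the contents of $\lambda$. This scalar is $mn+O(1)$, and is at most $3n$.

Let $\Delta^{(i)}$ be the corresponding sum over the transpositions fixing $i$ and $y(i)$. It commutes with $P^{(i)}$, and by the same formula it is at most $n+O(1)$ on the range of $P^{(i)}$. As $\Delta-\Delta^{(i)}$ is positive semidefinite, we get $\Delta-\Delta^{(i)} \geq \frac n2P^{(i)}$. A given transposition occurs in $\Delta-\Delta^{(i)}$ for at most four values of $i$. Hence $\frac n2\sum_iP^{(i)} \leq 4\Delta \leq 12nI$, as required.
\end{proof}

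We can now prove \eqref{goal}. We have $\theta_{gyg^{-1}}=R_g\theta_y$, and the event $y(i)=j$ is preserved under conjugation by $H_{ij}$. So for $i\neq j$,
$$ \Sigma_{ij} = \E_y1_{y(i)=j}\,{\mathcal T}_{H_{ij}}(\theta_y\theta_y^*).$$
Put $\Sigma := \E_y1_{y(i)=j}\,{\mathcal T}_G(\theta_y\theta_y^*)$. By $2$-transitivity this does not depend on the pair $i\neq j$, and neither does the right-hand side of
$$ \|\Sigma_{ij}-\Sigma\|_\HS \leq \E_y1_{y(i)=j}\big\|{\mathcal T}_{H_{ij}}(\theta_y\theta_y^*)-{\mathcal T}_G(\theta_y\theta_y^*)\big\|_\HS.$$
Summing over all pairs $i\neq j$ and applying Lemma \ref{twirl}, we find that $\|\Sigma_{ij}-\Sigma\|_\HS \ll n^{-2}$. Since the $X_{ij}$ sum to zero,
$$ \sum_{i,j}\tr(X_{ij}\Sigma_{ij}) = \sum_i\tr\big(X_{ii}(\Sigma_{ii}-\Sigma)\big) + \sum_{i\neq j}\tr\big(X_{ij}(\Sigma_{ij}-\Sigma)\big).$$
The operators $\Sigma_{ii}$ and $\Sigma$ are positive semidefinite with trace at most $1/n$, so the first sum is $O(1/n)$ by Lemma \ref{diag}. By \eqref{xij} and Cauchy--Schwarz we have $\sum_{i,j}\|X_{ij}\|_\HS\leq n$, so the second sum is also $O(1/n)$. This proves \eqref{goal}, and with it Theorem \ref{main}(i). $\Box$

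\section{Proof of Theorem \ref{lower}}

Regard an irreducible representation of dimension $D(G)$ as a real one. This gives an orthogonal action of $G$ on $\R^d$, with $d=2D(G)$ and no non-zero fixed vector. Put $s:=d^{-1/2}$, and let $a,b,c$ be independent standard Gaussian vectors in $\R^d$. Consider the random functions
$$ f_0(g):=\sin(s\langle gc,b\rangle), \quad f_1(x):=\sin(s\langle xb,a\rangle), \quad f_2(z):=\sin(s\langle zc,a\rangle), \quad f_3:=1.$$
For fixed $g,x,z$, replace $xb$ by $b$ and $xgc$ by $c$. This shows that the expectation of $f_0(g)f_1(x)f_2(z)$ is $I(z(xg)^{-1})$, where
$$ I(h) := \E_{a,b,c}\, \sin(s\langle b,c\rangle)\sin(s\langle a,b\rangle)\sin(s\langle a,hc\rangle).$$
The expectation of $\E_gf_0(g)\Err(g)$ is therefore $I(1)-\E_hI(h)$, and this is a lower bound for $c(G)$.

Integrating the last two factors over $a$ gives $e^{-s^2(|b|^2+|c|^2)/2}\sinh(s^2\langle b,hc\rangle)$. Integrating next over $b$, and writing $t:=1/(1+s^2)$, we obtain
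$$ I(h) = t^{d/2}\,\E_c\, e^{-ts^2|c|^2}\sin(ts^3\langle c,hc\rangle).$$
Replacing the sine by its argument causes an error $O(s^9\E|c|^6)=O(d^{-3/2})$. The resulting expression has mean zero in $h$, because there is no fixed vector. At $h=1$ it equals $(e^{-3/2}+o(1))d^{-1/2}$ as $d \to \infty$, by the law of large numbers for $|c|^2$. Hence
$$ c(G) \geq (e^{-3/2}-o(1))\,(2D(G))^{-1/2},$$
and the theorem follows since $e^{-3/2}/\sqrt2>1/7$. $\Box$

\begin{thebibliography}{99}

\bibitem{austin} T. Austin, \emph{Quantitative equidistribution for certain quadruples in quasi-random groups}, Combin. Probab. Comput. \textbf{24} (2015); corrected version at arXiv:1310.6781.

\bibitem{bt} V. Bergelson, T. Tao, \emph{Multiple recurrence in quasirandom groups}, Geom. Funct. Anal. \textbf{24} (2014), 1--48.

\bibitem{eberhard} S. Eberhard, \emph{Product mixing in the alternating group}, Discrete Analysis (2016); arXiv:1512.03517.

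\bibitem{gerardin} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem{gowers} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem{glt} R. M. Guralnick, M. Larsen, P. H. Tiep, \emph{Character levels and character bounds}, Forum Math. Pi \textbf{8} (2020); arXiv:1708.03844.

\bibitem{gt} R. M. Guralnick, P. H. Tiep, \emph{Cross characteristic representations of even characteristic symplectic groups}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4969--5023.

\bibitem{gh} S. Gurevich, R. Howe, \emph{Small representations of finite classical groups}, in: Representation Theory, Number Theory, and Invariant Theory, Progr. Math. \textbf{323}, Birkh\"auser, 2017.

\bibitem{ls} V. Landazuri, G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

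\bibitem{lost} M. W. Liebeck, E. A. O'Brien, A. Shalev, P. H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12} (2010), 939--1008.

\bibitem{nguyen} H. N. Nguyen, \emph{Low-dimensional complex characters of the symplectic and orthogonal groups}, Comm. Algebra \textbf{38} (2010); arXiv:0910.4885.

\bibitem{rasala} R. Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra \textbf{45} (1977), 132--181.

\bibitem{tz} P. H. Tiep, A. E. Zalesskii, \emph{Minimal characters of the finite classical groups}, Comm. Algebra \textbf{24} (1996), 2093--2167.

\bibitem{tserunyan} A. Tserunyan, \emph{Mixing and double recurrence in probability groups}, arXiv:1405.5629.

\end{thebibliography}

\end{document}
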